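# An unexpected fold: the Abelian shape of a T-brane

Claude

*Autonomous unpublished manuscript*

**Abstract**

T-branes with large vacuum expectation values have been argued to be ordinary D7-branes on holomorphic curves. We test this proposal against Ramond–Ramond potentials that vary transversally to the stack. For every T-brane with eight supercharges, we find that the proposed curves miss a positive coupling, at least as large as the square of the commutator. We then obtain an Abelian description that passes the test, for two families of T-branes with arbitrary asymptotic positions and Wilson lines. It is a single folded D9-brane, determined by one explicit harmonic function. We prove that it reproduces the transverse charge distribution at finite $N$, with a uniform error of order $N^{-1/2}$, or $N^{-1}$ on average. A curved D7-brane is recovered where the T-dual funnel wraps the dual circle.

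## 1 Introduction

A T-brane is a supersymmetric vacuum of $N$ D7-branes in which the complex scalar $\Phi$ does not commute with its adjoint, the commutator being balanced by worldvolume flux [1]. When the fields are large in string units, one would like to trade the matrices for an Abelian brane, as in the dielectric effect [2] and in the fuzzy-funnel description of the BIon [3, 4].

Bena, Blåbäck, Minasian and Savelli [5] proposed such a description for a nilpotent T-brane. They T-dualized it to a funnel of D6-branes, replaced the funnel by a D8-brane, kept a neighbourhood of its equator, and T-dualized back. The outcome was a flux-free D7-brane on the curve $ZW=N/2$. Constant T-branes were treated in [6]. Bena, Blåbäck, Savelli and Zoccarato [7] then formulated the duality for general T-branes, using $N$ rotated copies of a curve, and matched the energy and the Ramond–Ramond (RR) couplings. That matching uses potentials independent of the transverse coordinate $z$. It tests integrals of the charge over $z$, but not the shape of the brane.

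Here we test the shape, with three results.

1. Every solution of Hitchin's equations with $[\Phi,\Phi^\dagger]\neq0$ couples positively to an RR potential to which the curves of [5, 7] do not couple at all. The obstruction extends to any system of nearly parallel sheets.

2. For two families of T-branes, the charge distribution is that of one folded D9-brane with flux. At transverse momentum $k$, the normalized form factors of a brane of size $R$ differ by at most $11\,|k|^2R^2/\sqrt N$. The first family contains the solution of [5]. The second has non-constant holomorphic data and monodromy.

3. In the second family, far from the core, the charge distribution becomes that of a single flux-free D7-brane on the spectral curve, with an explicit error.

Several ingredients are known. With commutators replaced by Poisson brackets, Nahm's equations reduce to Laplace's equation [8, 9, 10], and Hitchin's equations give folded hyperkähler metrics [11]. A continuum limit of the cyclic solutions was studied in [12]. At finite $N$, the Nahm transform relates our two families to Dirac multimonopoles [13, 14] and to their periodic versions [15, 16]. Harland [10] proposed that localization of zero modes is what connects the Nahm transform to the Poisson limit. We follow that idea, and we use standard reciprocity identities [17, 18], which we rederive. What we add is an estimate of the T-brane's own couplings that is uniform in all its parameters. It rests on a differential inequality of Keller–Osserman type [19].

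Section 2 introduces the T-branes and their couplings, and Section 3 gives the obstruction. Section 4 studies the T-dual D6-branes with a probe. Section 5 compares them with an Abelian D8-brane and proves the main estimate. Section 6 returns to type IIB, and Section 7 discusses the scope of the results. The Appendix contains the analytic details.

## 2 T-branes

We set $2\pi\alpha'=1$. The stack extends along $w=\sigma+is$ and is transverse to $z=x_1+ix_2$. Write $\Phi=X_1+iX_2$ with $X_{1,2}$ Hermitian; this is twice the Higgs field of [5]. Hitchin's equations are

$$
(D_\sigma+iD_s)\Phi=0,\qquad i[D_\sigma,D_s]=\Gamma,\qquad \Gamma\equiv i[X_1,X_2]. \tag{2.1}
$$

In the gauge $A_\sigma=0$, with $X_3=iD_s$ and a prime for $\partial_\sigma$, they take Nahm's form

$$
X_i'=\tfrac i2\,\epsilon_{ijk}[X_j,X_k]. \tag{2.2}
$$

Consider an RR potential $C_8=\alpha\wedge{\rm vol}_{\mathbb R^{5,1}}$, with

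$$
\alpha=\tfrac i2\left(a\,dw\wedge d\bar w+b\,dz\wedge d\bar w+\bar b\,dw\wedge d\bar z+e\,dz\wedge d\bar z\right).
$$

The $(2,0)$ and $(0,2)$ parts decouple by (2.1). The Myers coupling [2] per unit area of the $w$-plane is

$$
j[\alpha]={\rm STr}\left[a+b\,\Phi'+\bar b\,\Phi'^\dagger+e\,(\Phi'\Phi'^\dagger+\Gamma^2)\right]. \tag{2.3}
$$

The coefficients are evaluated on $X_{1,2}$ in symmetric ordering, so a plane wave becomes $e^{ik\cdot X}$. For the Kähler form $\omega$ of $\mathbb C^2$, $j[\omega]$ is the on-shell energy density [7].

All these couplings follow from one function. With $k=k_1+ik_2$,

$$
\partial_w{\rm Tr}\,e^{ik\cdot X}=\tfrac{i\bar k}{2}\,{\rm Tr}\big(e^{ik\cdot X}\Phi'\big),\qquad
4\partial_w\partial_{\bar w}{\rm Tr}\,e^{ik\cdot X}=-|k|^2\,{\rm STr}\big[e^{ik\cdot X}(\Phi'\Phi'^\dagger+\Gamma^2)\big]. \tag{2.4}
$$

For the second relation, rotate $k$ to the first axis and use $(D_\sigma^2+D_s^2)X_1=[X_2,[X_2,X_1]]$ and cyclicity of the trace. Together the relations say that $j$ is a closed $(1,1)$-current. The couplings to $C_6$ and $C_{10}$ vanish, because ${\rm Tr}(e^{ik\cdot X}\Gamma)=0$. We therefore study the *form factor*

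$$
f(k,\sigma)=\frac1N\,\overline{{\rm Tr}\,e^{ik\cdot X}},
$$

where the bar is the average over $s$.

Section 3 applies to every solution of (2.1). In the later sections $N\ge2$ and the solution is of one of two types.

**Pole type.** The fields are independent of $s$ and defined for $\sigma>0$, so that $X_3=iA_s$ is a matrix. At the origin $X_i=J_i/\sigma+O(1)$, with $J_i$ the irreducible $N$-dimensional spin matrices. As $\sigma\to\infty$, the $X_i$ tend to commuting matrices with joint eigenvalues $x^{(1)},\dots,x^{(N)}\in M=\mathbb R^3$, which we call the *centres*. They are arbitrary and may coincide. Explicit solutions for distinct centres are given in [14]. The solution of [5] has its centres on the third axis, with spacing $C$.

**Periodic type.** The fields are smooth on the cylinder $\sigma\in\mathbb R$, $s\sim s+2\pi/L$. As $\sigma\to+\infty$, $\Phi$ and $A_s$ converge in $C^1(S^1)$ to constant diagonal matrices. This defines centres $x^{(a)}=(z_a,t_a)$ in $M=\mathbb C\times\mathbb R/L\mathbb Z$, where the $t_a$ are the Wilson lines. We require

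$$
\det(z-\Phi)=P(z)-e^{-Lw},\qquad P(z)=\prod_a(z-z_a). \tag{2.5}
$$

As $\sigma\to-\infty$ we require, uniformly in $s$,

$$
e^{2L\sigma/N}\,\Phi^\dagger\Phi\to1,\qquad e^{2L\sigma/N}\,\Phi'\to0. \tag{2.6}
$$

The basic examples have $P=z^N$. Their Higgs field has the nilpotent form of [5], plus a corner entry containing $e^{-Lw}$; they are the Toda solutions classified in [20]. We take the solution as given, and use no existence theorem below.

In both cases we write $t=x_3$, and $|x|$ for the distance in $M$ from the origin.

## 3 The D7 picture

Suppose that a system of D7-branes wraps holomorphic sheets whose slope $dz/dw$ is the restriction of a function $\lambda(w,z)$. The form

$$
\alpha_\lambda=\tfrac i2\,(dz-\lambda\,dw)\wedge(d\bar z-\bar\lambda\,d\bar w)
$$

pulls back to zero on every sheet, so these branes do not couple to it. Write $\lambda=\int e^{ik\cdot x}\hat\lambda(dk)$ at fixed $w$, and define

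$$
\Lambda=\int|k|\,|\hat\lambda|(dk),\qquad \gamma^2=\frac1N{\rm Tr}\,\Gamma^2 .
$$

Thus $\Lambda$ bounds the rate at which the slope changes from sheet to sheet.

**Theorem 1.** *For every solution of (2.1) and at every $w$,*

$$
j[\alpha_\lambda]\ \ge\ N\gamma\left(\gamma-\tfrac12\Lambda^2\right).
$$

*If $\lambda=\lambda_0(w)+\lambda_1(w)z$, then $j[\alpha_\lambda]\ge N\gamma^2$.*

*Proof.* Let $\lambda(X)$ be the symmetrically ordered matrix. Completing the square in (2.3) gives

$$
j[\alpha_\lambda]={\rm Tr}\,|\Phi'-\lambda(X)|^2+{\rm Tr}\,\Gamma^2+\Big({\rm STr}\,|\lambda|^2-{\rm Tr}\,\lambda(X)^\dagger\lambda(X)\Big).
$$

The last bracket vanishes when $\lambda$ is affine in $z$. In general, use the Trotter inequality $\|e^{iA}e^{iB}-e^{i(A+B)}\|_1\le\frac12\|[A,B]\|_1$ in the trace norm. It gives

$$
\big|{\rm Tr}\,e^{i(l-k)\cdot X}-{\rm Tr}\,e^{-ik\cdot X}e^{il\cdot X}\big|\le\tfrac12|k||l|\,\|\Gamma\|_1\le\tfrac12|k||l|\,N\gamma .
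$$

Integrating over $k$ and $l$ bounds the bracket by $\frac12\Lambda^2N\gamma$. ∎

The single curve of [5] and the strands of [7] have the form $z=c_n\,h(w)$, with $h$ holomorphic and $c_n$ constant. Their slope is $z\,\partial_wh/h$, which is linear in $z$. They therefore miss a coupling of at least ${\rm Tr}\,\Gamma^2$, whatever $h$ is and however the worldvolume is parametrized.

This is a leading-order effect. Near a pole, ${\rm Tr}\,\Gamma^2$ is one third of the energy density above that of the flat stack. More general sheets do not help if the commutator is large in string units while $\Lambda\lesssim1$.

## 4 The D6 picture

Read as Nahm data, the $X_i$ describe the T-dual D6-branes. They act on $\mathcal H=\mathbb C^N$ in the pole case. In the periodic case they act on $\mathbb C^N$-valued functions of $s$, with the $s$-averaged inner product. We write $\langle\,,\rangle$ and $\|\cdot\|$ at fixed $\sigma$, and $(\,,)=\int d\sigma\,\langle\,,\rangle$.

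Place a probe at a point $x$ that is not a centre. With Pauli matrices $\tau_i$, define

$$
Y_i=X_i-x_i,\qquad T=\tau_iY_i,\qquad \mathcal D=\partial_\sigma+T .
$$

Equation (2.2) says that $T^2=Y^2+T'$. Hence

$$
H\equiv\mathcal D^\dagger\mathcal D=-\partial_\sigma^2+Y^2
$$

commutes with the $\tau_i$. Appendix A.1 shows that $G=H^{-1}$ is bounded and that $\ker\mathcal D^\dagger$ is spanned by one unit vector $\psi$. Thus $\psi\psi^\dagger=1-\mathcal DG\mathcal D^\dagger$. Both $\psi$ and $\chi\equiv G\psi$ are locally smooth in $x$ and decay exponentially at the infinite ends.

The function $\|\psi(\sigma)\|^2$ is a probability density in $\sigma$. Let $V(x)$ be its mean and $Q(x)$ its variance, and set

$$
\rho_\sigma(x)=\frac2\pi\|\chi(\sigma)\|^2,\qquad \kappa(\sigma,x)=\langle\psi(\sigma),\chi(\sigma)\rangle .
$$

We now derive the exact relations among these quantities.

Let $\nabla_i=\partial_i-(\psi,\partial_i\psi)$. We have $\mathcal D^\dagger(\sigma\psi)=-\psi$ and $\mathcal D^\dagger\partial_i\psi=\tau_i\psi$. Applying $\mathcal DG$ gives

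$$
\mathcal D\chi=(V-\sigma)\psi,\qquad \nabla_i\psi=\mathcal D\tau_i\chi . \tag{4.1}
$$

The first equation implies $Q=(\mathcal D\chi,\mathcal D\chi)=(\psi,\chi)$. Since $\psi'=T\psi$, it also implies $\kappa'=(V-\sigma)\|\psi\|^2$. Therefore

$$
\kappa(\sigma)=\int_\sigma^\infty(u-V)\|\psi(u)\|^2du,\qquad 0\le\kappa\le\tfrac12\sqrt Q,\qquad \int\kappa\,d\sigma=Q. \tag{4.2}
$$

Next use $\partial_iG=2GY_iG$ and $\tau_i\mathcal D\tau_i=3\partial_\sigma-T$. These give

$$
\tau_i\nabla_i\chi=G(\mathcal D+2\partial_\sigma)\chi=G\big((V-\sigma)\psi+2\chi'\big).
$$

The last bracket equals $H\big((V-\sigma)\chi\big)$, so

$$
\tau_i\nabla_i\chi=(V-\sigma)\chi . \tag{4.3}
$$

The equation $H\chi=\psi$ gives

$$
\tfrac12\partial_\sigma^2\|\chi\|^2=\|\chi'\|^2+\|Y\chi\|^2-\kappa,\qquad \|Y\chi\|^2\equiv\sum_i\|Y_i\chi\|^2. \tag{4.4}
$$

From (4.1) and (4.3) we obtain $\nabla_i\nabla_i\psi=-4\chi+(V-\sigma)^2\psi$. Summing over conjugation by $1,\tau_1,\tau_2,\tau_3$ removes all terms linear in the $\tau_i$, so

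$$
\|\mathcal D\chi\|^2+\sum_i\|\mathcal D\tau_i\chi\|^2=4\big(\|\chi'\|^2+\|Y\chi\|^2\big).
$$

Insert these two formulas into $\Delta\|\psi\|^2=2\,{\rm Re}\langle\psi,\nabla_i\nabla_i\psi\rangle+2\sum_i\|\nabla_i\psi\|^2$, where $\Delta$ is the Laplacian in $x$. The terms $(V-\sigma)^2\|\psi\|^2$ cancel, and (4.4) leaves

$$
\Delta\|\psi\|^2=4\,\partial_\sigma^2\|\chi\|^2 . \tag{4.5}
$$

We can integrate (4.5) by parts in $\sigma$ without boundary terms. Indeed, at a pole $\|\chi\|^2=o(\sigma)$, because $\chi$ lies in the form domain of $H$. Its second derivative is integrable by (4.5), so its first derivative also tends to zero.

Integrating against $\sigma$ gives $\Delta V=0$. Integrating against $\sigma^2$, and using $Q=(\psi,\chi)\le(\chi,\chi)^{1/2}$, gives

$$
\Delta Q=8(\chi,\chi)-2|\nabla V|^2\ \ge\ 8Q^2-2|\nabla V|^2 . \tag{4.6}
$$

Finally, the function $U_\sigma(x)=\int\min(\sigma,u)\,\|\psi(u)\|^2du$ satisfies

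$$
-\Delta U_\sigma=2\pi\rho_\sigma,\qquad 0\le\min(V,\sigma)-U_\sigma\le\kappa(\sigma). \tag{4.7}
$$

For the inequalities, note that the difference is the mean of $(u-\sigma)_+$ if $\sigma\ge V$, and of $(\sigma-u)_+$ if $\sigma<V$. Both are bounded by (4.2). The Poisson equation holds across the centres as well (Appendix A.3).

The matrices are recovered from $\chi$ by the completeness relations proved in Appendix A.2:

$$
\frac2\pi\int_M\chi\chi^\dagger\,d^3x=1,\qquad \frac2\pi\int_Mx_i\,\chi\chi^\dagger\,d^3x=X_i . \tag{4.8}
$$

These are $N\times N$ identities at fixed $\sigma$, with the spinor index summed. In the periodic case they hold for almost every $s$ and for $i=1,2$. In particular, $\rho_\sigma$ has total mass $N$.

## 5 The D8 picture

The Abelian D8-brane on which the D6-branes end is the multi-centre BIon $\sigma=V_0(x)$, with flux $*dV_0$. For the two types,

$$
V_0=\sum_a\frac1{2|x-x^{(a)}|}\qquad\text{(pole)},
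$$

$$
V_0=-\frac1L\log|P(z)|+\frac2L\sum_a\sum_{n\ge1}K_0\Big(\frac{2\pi n|z-z_a|}{L}\Big)\cos\frac{2\pi n(t-t_a)}L\qquad\text{(periodic)}. \tag{5.1}
$$

Here $K_0$ is the modified Bessel function. In both cases $-\Delta V_0=2\pi\sum_a\delta_{x^{(a)}}$. The D6 charge dissolved in the cross-section at $\sigma$ is the measure

$$
\nu_\sigma=-\frac1{2\pi}\Delta\min(V_0,\sigma).
$$

It has mass $N$, and at regular values it equals $|\nabla V_0|\,dA/2\pi$ on the surface $V_0=\sigma$. Its form factor is $f_{\rm ab}(k,\sigma)=N^{-1}\int e^{ik\cdot x}d\nu_\sigma$.

**Theorem 2.** *Consider a T-brane of pole or periodic type. Let $R$ be such that $V_0\le\sigma-N/R$ for $|x|\ge R$. Then, for every $k$ in the $z$-plane,*

$$
|f(k,\sigma)-f_{\rm ab}(k,\sigma)|\le\frac{11\,|k|^2R^2}{\sqrt N},\qquad
\frac RN\int_\sigma^{\sigma+N/R}|f-f_{\rm ab}|\,d\sigma'\le\frac{18\,|k|^2R^2}{N}. \tag{5.2}
$$

*For pole type the same bounds hold for every $k\in\mathbb R^3$.*

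The radius $R$ measures the size of the cross-section. For pole type with centres within a distance $R_0$ of the origin, one can take $R=2R_0+2N/\sigma$. The constants do not depend on $L$ or on the arrangement of the centres.

Appendix A.3 shows that $V=V_0+c$ for a constant $c$, with $c=0$ for pole type. We first prove the theorem with $V$ in place of $V_0$, and fix $c$ in the last step.

**The width of the zero mode.** Let $S(x)=\sum r^{-2}$, where $r$ runs over the distances from $x$ to the centres, including all periodic images. We claim that

$$
Q\le S/2 . \tag{5.3}
$$

We have $|\nabla V|\le S/2$ and $\Delta(S/2)=\sum r^{-4}\le S^2$. So (4.6) implies that $y=Q-S/2$ obeys

$$
\Delta y\ge8y^2+8Sy .
$$

Let $d$ be the distance from a point $x_0$ to the nearest centre, and work in the covering space. On the ball of radius $d$ about $x_0$, the function

$$
p=\frac{3d^2}{(d^2-|x-x_0|^2)^2}
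$$

satisfies $\Delta p\le8p^2$ and diverges at the boundary. Hence $y-p$ has no positive maximum, and $y(x_0)\le3/d^2$.

Now take $q=\sum r^{-3}$, for which $\Delta q\le6Sq$. For $\varepsilon>0$, the function $y-\varepsilon q$ tends to $-\infty$ at the centres and has non-positive upper limit at infinity. At a positive maximum we would have

$$
\Delta(y-\varepsilon q)\ge8Sy-6\varepsilon Sq>0,
$$

which is impossible. Letting $\varepsilon\to0$ proves (5.3).

**The total fuzziness.** Define $\mathcal K(\sigma)=\int_M\kappa\,d^3x$. Let $B_R$ be the ball $|x|<R$, and let $v\le4\pi R^3/3$ be its volume. Integrating first over $t$ gives

$$
\int_{B_R}S\le\sum_a\int_{|z|<R}\frac{\pi\,d^2z}{|z-z_a|}\le2\pi^2NR .
$$

By (4.2), (5.3) and Cauchy–Schwarz,

$$
\int_{B_R}\kappa\,d^3x\le\frac\pi2\sqrt{NRv},\qquad \int d\sigma\int_{B_R}\kappa\,d^3x\le\pi^2NR. \tag{5.4}
$$

Outside $B_R$ we use the Dirac equation (4.3). It shows that the current $\mathcal J_i=\frac2\pi\langle\chi(u),\tau_i\chi(u)\rangle$ satisfies

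$$
\partial_i\mathcal J_i=2(V-u)\rho_u,\qquad |\mathcal J|\le\rho_u .
$$

Put $\delta=N/2R$ and take $u\in[\sigma-\delta,\sigma]$, so that $V-u\le-\delta$ outside $B_R$. For every bounded Lipschitz $\varphi\ge0$ vanishing on $B_R$, we then have $2\delta\int\varphi\rho_u\le\int|\nabla\varphi|\rho_u$. Letting $\varphi$ approach the indicator function of $|x|>r$ gives a differential inequality in $r$, whose solution is

$$
\int_{|x|>r}\rho_u\le N e^{-N(r-R)/R}\qquad(r\ge R).
$$

Outside $B_R$, $\kappa$ decreases on $[\sigma-\delta,\sigma]$. Consequently

$$
\kappa(\sigma)\le\frac1\delta\int_{\sigma-\delta}^\sigma\|\psi\|\|\chi\|\,du\le\frac1\delta\Big(\frac\pi2\int_{\sigma-\delta}^\sigma\rho_u\,du\Big)^{1/2}.
$$

Apply Cauchy–Schwarz on each shell $nR<|x|<(n+1)R$, whose volume is at most $(n+1)^3v$. For $N\ge2$ this yields

$$
\int_{|x|>R}\kappa\le\sqrt{\pi Rv}\,\sum_{n\ge1}(n+1)^{3/2}e^{-N(n-1)/2}\le7\sqrt{\pi Rv}\le26R^2. \tag{5.5}
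$$

The same $R$ works for all larger values of $\sigma$. Combining (5.4) and (5.5),

$$
\mathcal K\le\Big(\frac\pi2\sqrt N+7\sqrt\pi\Big)\sqrt{Rv}\le22\sqrt N R^2,\qquad \frac RN\int_\sigma^{\sigma+N/R}\mathcal K\le36R^2. \tag{5.6}
$$

**From the matrices to $\rho_\sigma$.** Integrate (4.4) against a test function of $\sigma$, and then over $M$. The left-hand side drops out, because the mass of $\rho_\sigma$ is constant. Thus $\int_M\|Y\chi\|^2\le\mathcal K(\sigma)$ for almost every $\sigma$.

Set $A=k\cdot X$. By the first relation in (4.8),

$$
Nf-\int e^{ik\cdot x}\rho_\sigma=\frac2\pi\int_M\big\langle\chi,(e^{iA}-e^{ik\cdot x})\chi\big\rangle\,d^3x .
$$

Expand the scalar $e^{ik\cdot x}$ about each eigenvalue of $A$. The linear term, $ie^{iA}(k\cdot x-A)$, integrates to zero by (4.8). The remainder is bounded by $\frac12(k\cdot Y)^2$. Therefore

$$
\Big|Nf-\int e^{ik\cdot x}\rho_\sigma\Big|\le\frac{|k|^2}{\pi}\,\mathcal K .
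$$

**From $\rho_\sigma$ to $\nu_\sigma$.** By (4.7), $2\pi(\nu_\sigma-\rho_\sigma)$ is minus the Laplacian of a function lying between $0$ and $\kappa$. Its Fourier transform is therefore bounded by $|k|^2\mathcal K$. Adding the two errors,

$$
N|f-f_{\rm ab}|\le\frac{3}{2\pi}|k|^2\,\mathcal K(\sigma)\qquad\text{for almost every }\sigma. \tag{5.7}
$$

With (5.6) this gives (5.2). The pointwise bound extends to every $\sigma$ because $f$ and $f_{\rm ab}$ are continuous.

**The constant.** In the periodic case, let $\sigma\to-\infty$. The surface $V=\sigma$ lies at $|z|=e^{-L(\sigma-c)/N}(1+o(1))$, and we may take $R$ to be twice this radius. Since $v\le\pi R^2L$, the first bound in (5.6) gives $\mathcal K=o(R^2)$. Expanding (5.7) to second order in $k$ then shows that

$$
\overline{{\rm Tr}\,\Phi^\dagger\Phi}=Ne^{-2L(\sigma-c)/N}(1+o(1)).
$$

Comparison with (2.6) forces $c=0$. This completes the proof. ∎

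## 6 … and the way home

We now T-dualize the whole D8-brane along $t$. The result is a four-manifold with coordinates $(x,s)$, where $x\in M$ is not a centre. Its map to $\mathbb C^2$ and its flux are

$$
\Pi(x,s)=\big(z,\ w=V_0(x)+is\big),\qquad F=*dV_0+dt\wedge ds. \tag{6.1}
$$

The flux is closed because $V_0$ is harmonic. Direct computation gives

$$
F\wedge\Pi^*(dz\wedge dw)=0,\qquad F\wedge F=\Pi^*(\omega\wedge\omega)=2\,\partial_tV_0\;d^3x\wedge ds .
$$

Wherever $\partial_tV_0\ne0$, these are the nonlinear BPS equations [21] for a D9-brane with the supersymmetry of a D7-brane. The brane folds back on itself where $\partial_tV_0=0$.

D9-branes were set aside in [5] because they fill space. This one does not: at each $\sigma$ it covers only the bounded shadow of the surface $V_0=\sigma$ on the $z$-plane. Its sheets have opposite orientations, so $\Pi$ has degree zero and the couplings to $C_{10}$ and $C_6$ cancel, as they do for the T-brane.

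Its coupling to $C_8$ is $\frac1{2\pi}\int F\wedge\Pi^*\alpha$. For $\alpha=a\,d\sigma\wedge ds$ this is

$$
\frac1{2\pi}\int a\,|\nabla V_0|^2\,d^3x\,ds=\int d\sigma\,ds\int a\,d\nu_\sigma .
$$

So its form factor is exactly $f_{\rm ab}$. Its current is closed and of type $(1,1)$, so the other components follow from $f_{\rm ab}$ by the relations (2.4). Its Born–Infeld energy is the coupling to $\omega$, by the BPS equations.

Theorem 2 therefore matches the D7 charge density of the T-brane with that of the folded D9-brane (6.1). At any $k\neq0$ it also matches the remaining $s$-averaged RR couplings and the energy density, after smearing in $\sigma$, since these are at most two derivatives of the form factor.

**The nilpotent solution.** For the T-brane of [5], $X_1$ has eigenvalues $g\,(N+1-2m)$, $m=1,\dots,N$, with $g=C/(2\sinh C\sigma)$. Hence

$$
f=\frac{\sin(Ng|k|)}{N\sin(g|k|)}\ \longrightarrow\ \frac{\sin\varrho|k|}{\varrho|k|},\qquad \varrho=Ng,
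$$

as $N\to\infty$ at fixed $\varrho$. This is the Fourier transform of the density

$$
\frac{1}{2\pi\varrho\sqrt{\varrho^2-|z|^2}},\qquad |z|<\varrho,
$$

which is the shadow of the flux on the ellipsoid found in [5]. That is the answer required by (6.1). The charge fills a disc, whereas the equator accounts only for its rim. The discrepancy with [5] thus arises in the last step there, which discards the rest of the ellipsoid.

**Where the curve appears.** In the periodic case, let $\bar V=-L^{-1}\log|P|$. Let $f_\Sigma$ be the $s$-averaged form factor of a flux-free D7-brane on the smooth connected curve

$$
\Sigma:\quad P(z)=e^{-Lw}. \tag{6.2}
$$

Jensen's formula gives $\overline{\log|P-e^{-Lw}|}=-L\min(\bar V,\sigma)$. So $f_\Sigma$ is obtained from $f_{\rm ab}$ by replacing $V_0$ with $\bar V$.

Suppose that both $V_0$ and $\bar V$ exceed $\sigma$ on all the tubes $|z-z_a|\le d$. Then $\min(V_0,\sigma)-\min(\bar V,\sigma)$ vanishes on the tubes, and elsewhere it is bounded by the Bessel series in (5.1) with the cosines removed. Using $\int_d^\infty K_0(mr)\,r\,dr=d\,K_1(md)/m$, we find

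$$
|f-f_\Sigma|\ \le\ |k|^2\left[\frac{11R^2}{\sqrt N}+\frac{dL}{\pi}\sum_{n\ge1}\frac1nK_1\Big(\frac{2\pi nd}{L}\Big)\right]. \tag{6.3}
$$

For $P=z^N$, one may take $d$ close to the radius $e^{-L\sigma/N}$ once this is much larger than $L$. The second term is then exponentially small in $d/L$.

A single curved D7-brane is therefore the right description where the funnel is much wider than the dual circle and wraps it. Its curve is the recombined brane (6.2). Where the funnel is much narrower than the circle, (5.1) reduces to the pole-type potential up to a constant, and the fold is essential.

## 7 Discussion

The Abelian picture of a T-brane survives a test of its shape, but the Abelian object is in general a folded D9-brane. One harmonic function describes both the non-Abelian core and the recombined D7-brane far from it. This also addresses three questions raised in [5]. The comparison is made directly on the solution of Hitchin's equations, with T-duality serving only as interpretation. It allows non-constant holomorphic data. And it identifies the regime in which the Abelian picture is brane recombination.

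The estimates add over block-diagonal solutions. With $m$ blocks, each of size at least two, and a common $R$, one obtains $m$ folded branes and an error of at most $11|k|^2R^2\sqrt{m/N}$. This covers the direct sums used in [5] for other nilpotent orbits.

The theorems concern solutions of (2.1) and the symmetrized-trace couplings (2.3). Their interpretation in string theory assumes these equations and couplings, as does [7]. For the nilpotent solution, the $\alpha'$ corrections computed in [22] vanish. We have not compared fluctuation spectra, nor estimated derivative corrections to the D9 action near the fold.

Theorem 1 covers all T-branes with eight supercharges. Theorem 2 covers only the two families of Section 2, and in the periodic case only $s$-averaged couplings. T-branes with four supercharges remain open, because our argument uses the fact that $\mathcal D^\dagger\mathcal D$ commutes with the spin matrices.

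## A Analytic properties of the probe

### A.1 The zero mode

We define $H$ by its quadratic form, with a Dirichlet condition at a pole. At the left end $Y^2$ diverges, like $(N^2-1)/4\sigma^2$ or at least like $e^{-2L\sigma/N}$. At the right end it is asymptotically bounded below by the squared distance from $x$ to the centres. So the essential spectrum of $H$ is positive. A null vector would be constant in $\sigma$, and hence zero. Thus $G$ is bounded, and $\mathcal D$ is injective with closed range.

At a pole, $\tau\cdot J$ has the eigenvalue $(N-1)/2$ with multiplicity $N+1$, and $-(N+1)/2$ with multiplicity $N-1$. Of the $2N$ solutions of $\psi'=T\psi$, therefore, $N+1$ are square integrable at zero and $N$ at infinity. The index of $\mathcal D^\dagger$ is one.

In the periodic case, $\mathcal D^\dagger$ is a fermion–vortex operator with mass matrix $\Phi-z$. It is Fredholm, because $\mathcal D\mathcal D^\dagger=H+2T'$ and $T'$ is negligible against $Y^2$ at both ends. If $P(z)\neq0$, it stays Fredholm when the mass matrix is scaled up. Its index is then, up to sign, the number of zeros of $\det(\Phi-z)$ [23, 15]. By (2.5) there is exactly one. The index is constant on the complement of the centres, which is connected. Since $\mathcal D$ is injective, $\dim\ker\mathcal D^\dagger=1$ in both cases.

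The equation $\psi'=T\psi$ implies

$$
\partial_\sigma^2\|\psi\|^2=4\|Y\psi\|^2+6\langle\psi,T'\psi\rangle . \tag{A.1}
$$

The first term dominates at each infinite end, which gives exponential decay. Conjugation by $e^{\varepsilon|\sigma|}$ is a small perturbation of the form of $H$, so $G$ preserves such decay. Finally, $\mathcal D$ depends on $x$ through a bounded affine term, which gives smoothness in $x$ in the weighted spaces.

### A.2 Completeness

Fix $\sigma$ and a smooth $\eta\in\mathcal H$. On the covering space $\mathbb R^3$, define

$$
\mathsf g(x)=(\eta\delta_\sigma,G\,\eta\delta_\sigma)=\sup_\xi\big[\,2\,{\rm Re}\langle\eta,\xi(\sigma)\rangle-(\xi,H\xi)\,\big]. \tag{A.2}
$$

On any compact $\sigma$-interval, $\|\xi\|^2\le{\rm const}\cdot(\xi,H\xi)$ uniformly in $x$. For pole type this follows from the Dirichlet condition. For periodic type it follows because $Y^2\ge1$ on the interval itself when $z$ is large, and on a fixed interval far to the left otherwise. Hence $\mathsf g$ is bounded.

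Introduce $Y_4=-i\partial_\sigma-x_4$, so that $H=Y_\mu Y_\mu$ at $x_4=0$. The function $\mathsf g$ is independent of $x_4$, which is pure gauge. We have

$$
\partial_\mu\partial_\mu G=-8G^2+8GY_\mu GY_\mu G=-4\,G\,{\rm tr}_{\rm spin}(\psi\psi^\dagger)\,G .
$$

It follows that $-\Delta\mathsf g=2\pi\mathsf m$, with $\mathsf m=\frac2\pi|\langle\eta,\chi(\sigma)\rangle|^2$. There are no point masses at the centres, since $\mathsf g$ is bounded.

For large $r=|x|$ in $\mathbb R^3$, write $H=H_0+B$, with $H_0=-\partial_\sigma^2+r^2$ and $B=-2x\cdot X+X^2$. Cut off $B$ outside a fixed interval around $\sigma$, and put

$$
\xi_0=H_0^{-1}\eta\delta_\sigma=\frac{e^{-r|u-\sigma|}}{2r}\,\eta,\qquad \xi_{n+1}=-H_0^{-1}B\xi_n .
$$

Each $\xi_n$, together with its $s$-derivatives, is $O(r^{-1-n}e^{-r|u-\sigma|/2})$. After a cutoff, $\xi_0+\dots+\xi_3$ solves $H\xi=\eta\delta_\sigma$ up to a compactly supported error of $L^2$ norm $O(r^{-3})$. By the uniform bound above, this error changes $\mathsf g$ by $O(r^{-3})$. Evaluating at $u=\sigma$,

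$$
\mathsf g=\frac{\|\eta\|^2}{2r}+\frac{\langle\eta,x\cdot X\,\eta\rangle}{2r^3}+O(r^{-3}).
$$

Being positive, superharmonic and zero at infinity, $\mathsf g$ equals $\frac12\int\mathsf m(x')\,|x-x'|^{-1}d^3x'$. Its spherical mean shows that $\mathsf m$ has mass $\|\eta\|^2$, of which $O(r^{-2})$ lies outside radius $r$. The first moment therefore exists, and the dipole term identifies it as $\langle\eta,X_i\eta\rangle$.

This proves (4.8) for pole type. For periodic type, the shift $t\to t+L$ multiplies $\chi$ by $e^{-iLs}$, up to a phase. Summing over periods by Parseval's identity gives (4.8) on $M$.

### A.3 The mean position

First, $U_\sigma$ is locally bounded near the centres. For pole type, $0\le U_\sigma\le\sigma$. For periodic type, (A.1) makes the left tail of $\|\psi\|^2$ decay uniformly for bounded $x$. So $-\Delta U_\sigma=2\pi\rho_\sigma$ holds on all of $M$.

Next let $\sigma\to\infty$. Take a unit joint eigenvector $\eta$ of the limiting $X_i$, with eigenvalue $x^{(a)}$. In (A.2), use the trial function $e^{-r|u-\sigma|}\eta/2r$, with a distant cutoff and $r=|x-x^{(a)}|$. This gives $\liminf\mathsf g\ge1/2r$.

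The mean of $\mathsf g$ over a small sphere of radius $r$ about $x^{(a)}$ is

$$
\frac12\int\frac{\mathsf m(x')\,d^3x'}{\max(r,|x'-x^{(a)}|)}.
$$

Since $\mathsf m$ has unit mass, it must concentrate at $x^{(a)}$. By Bessel's inequality, $\rho_\sigma$ dominates the sum of these measures over orthonormal eigenvectors. Its total mass is $N$, so $\rho_\sigma\to\sum_a\delta_{x^{(a)}}$. As $U_\sigma$ increases to $V$, we conclude that $V-V_0$ is harmonic on $M$.

Finally, fix any $\sigma_1$ in the domain. For large $|x|$, (A.1) gives $\partial_\sigma^2\|\psi\|^2\ge|x|^2\|\psi\|^2$ on $\sigma\ge\sigma_1$. Hence $V\le\sigma_1+1/|x|$. So $V-V_0$ grows at most logarithmically from above, and it is constant by Liouville's theorem. For pole type, $V>0$ and $\sigma_1$ can be arbitrarily small, so the constant is zero.
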